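# A Reduction Formalism for Two-Loop Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct recursion relations for dimensionally regulated two-loop integrals with any number of four-dimensional external legs and with arbitrary masses, numerators and propagator powers. The relations have no poles at $D=4$. They confine the infrared divergences to sectors whose maximal cut contains a solution of the Landau equations, and they isolate the remaining ultraviolet divergences as one-loop integrals and rational terms. For generic momenta we prove that two-loop integrals with more than eight propagators are never needed for the poles or the finite part of an amplitude. This extends the decoupling of the one-loop pentagon to two loops. The property had previously been observed numerically and established only for particular massless graphs.

## 1. Introduction

Predictions for multi-jet final states at next-to-next-to-leading order require two-loop amplitudes with six or more legs. Each extra leg adds a propagator and several kinematic scales, so it is important to know which integrals survive in four dimensions.

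At one loop the answer has long been known. Building on Refs. [1, 2], Giele and Glover [3] used recursion relations to decompose an amplitude with any number of legs into infrared (IR) divergent triangles, ultraviolet (UV) divergent integrals and finite integrals. The finite pentagons have coefficients of order $\epsilon=(4-D)/2$, so four propagators suffice. Internal masses and exceptional kinematics are treated in Refs. [4, 5].

At two loops, partial fractions leave at most eleven propagators [6]. With strictly four-dimensional loop momenta the bound falls to eight [7, 8]. That argument does not apply to regulated integrals, because it discards terms that vanish in four dimensions, and these can multiply soft and collinear poles.

Several partial results suggest that eight propagators nevertheless suffice.

- Relations that hold up to $\mathcal O(\epsilon)$ were constructed for planar massless graphs in Ref. [9] and studied systematically in Ref. [10].
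- Abreu, Monni, Page and Usovitsch [11] showed that the planar massless six-point graphs with nine propagators decouple in gauge theories. Liu et al. [12] proved this for the massless double hexagon with Yang–Mills power counting.
- Bargieła and Yang [13] proposed the general statement. They tested it at a numerical kinematic point with massless propagators, and stressed that this is not a proof.
- Georgoudis and Page [14] reduced a class of integrals whose integrands vanish in four dimensions to products of one-loop integrals and one-fold integrals of them. Their analysis excludes self-energy insertions and double-infrared divergences.

Here we derive a two-loop counterpart of the decomposition of Ref. [3] and use it to prove the eight-propagator bound. It holds for every graph, multiplicity, mass assignment, tensor rank and set of propagator powers, directly in the physical region.

Several of our tools are known. They are the Nullstellensatz on a cut [8], dimension shifts [15], vector fields that do not raise propagator powers [9], and the IR finiteness of integrals in high dimension [16]. The usual reduction to such finite integrals puts poles in $\epsilon$ into the coefficients, and so cannot show that a sector decouples. There are two new ingredients. The first is a pole-free recursion that raises the dimension while controlling which propagators acquire higher powers. The second is a proof that the only obstruction to this recursion is absent beyond eight propagators.

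In Sec. 2 we classify the integrals, give the recursion and derive the decomposition. In Sec. 3 we bound the size of the sectors in which the recursion stops. Sec. 4 contains our conclusions. Appendix A derives the recursion relations, and Appendix B proves the convergence statement used in Sec. 2.

## 2. Outline of the Formalism

### 2.1 Decomposition of Two-Loop Graphs

Consider an amplitude with $M$ real four-dimensional external momenta of fixed masses. Once the tree-level parts are absorbed into coefficients, every two-loop graph consists of three *chains* of lines, $a=1,2,3$, running from a vertex $X$ to a vertex $X'$. One chain is empty for a factorised graph. We always write $(a,b,c)$ for a permutation of $(1,2,3)$.

Line $i$ of chain $a$ carries momentum $k_i=\ell_a+q_i$, where $q_i$ is a sum of external momenta and $\ell_1+\ell_2+\ell_3=0$. Bars denote four-dimensional components. Setting $\mu_a=\bar\ell_a^{\,2}-\ell_a^2$, the propagators are

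$$d_i=\bar k_i^{\,2}-\mu_a-m_i^2 . \tag{2.1}$$

The masses are arbitrary and may vanish or coincide. We treat the eight components of $\bar\ell_1,\bar\ell_2$ and the three $\mu_a$ as eleven independent variables, and define

$$\omega_a=\tfrac12(\mu_b+\mu_c-\mu_a),\qquad \Delta=\omega_1\omega_2+\omega_2\omega_3+\omega_3\omega_1 . \tag{2.2}$$

Since $\mu_a=\omega_b+\omega_c$, the conditions $\omega_b=\omega_c=0$ say that chain $a$ is four-dimensional.

The integrals to be reduced are

$$I(D;F)=\int\frac{d^D\ell_1}{i\pi^{D/2}}\frac{d^D\ell_2}{i\pi^{D/2}}\;F,\qquad F=\frac{N}{\prod_{i\in S}d_i^{\nu_i}}, \tag{2.3}$$

where $N$ is any polynomial in the eleven variables and $\nu_i\ge1$. Identical propagators are merged, and the set $S$ of distinct ones is the *sector*. Its part on chain $a$ is $S_a$. We write

$$n_a=|S_a|,\qquad \sigma_a=\sum_{i\in S_a}\nu_i,\qquad \sigma=\sigma_1+\sigma_2+\sigma_3 .$$

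The integral is defined in the usual way. One replaces $d_i$ by $d_i+i\eta$, continues the Schwinger representation in $D$, lets $\eta\to0^+$ at large ${\rm Re}\,D$, and continues back.

By an *amplitude* $\mathcal A$ we mean any finite sum of integrals $I(4-2\epsilon;F)$ with coefficients regular at $\epsilon=0$. Feynman rules give this form after projection on four-dimensional external states.

### 2.2 Classification of Integrals

Let $D=2h-2\epsilon$ with integer $h\geq2$. We call an integral *IR safe* if

$$\sigma_a<h\quad(a=1,2,3),\qquad \sigma<2h . \tag{2.4}$$

**Proposition 1.** *For any real external momenta, an IR safe integral can be written as*

$$I(D;F)=\tilde I(D;F)+\frac1\epsilon\sum_a\int\frac{d^D\ell_a}{i\pi^{D/2}}\frac{C_a}{\prod_{i\in S_a}d_i^{\nu_i}}+\frac{R_2}{\epsilon^2}+\frac{R_1}{\epsilon}, \tag{2.5}$$

*where $\tilde I$ is analytic at $\epsilon=0$. The UV counterterms $C_a$ are polynomials in $\bar\ell_a$, $\mu_a$ and the kinematics. The $R_j$ are polynomials in the kinematics.*

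The proof is in Appendix B.

Whether an integral can be made IR safe without introducing poles depends on its sector. The *cut* of $S$ is the set of points in $\mathbb C^{11}$ where $d_i=0$ for all $i\in S$. A point of the cut is a *Landau point* if one of the following holds.

- **Type 0.** All $\mu_a$ vanish, and the $|S|$ gradients $\partial d_i/\partial(\bar\ell_1,\bar\ell_2)\in\mathbb C^8$ are linearly dependent.
- **Type $a$.** We have $\omega_b=\omega_c=0$, and the four-vectors $\bar k_i$ with $i\in S_a$ are linearly dependent.

These are the Landau equations, with complex parameters, for the whole graph and for a single chain. We call a sector *singular* if its cut contains a Landau point, and *regular* otherwise. In particular, a sector with an empty cut is regular.

**Proposition 2.** *Fix any internal and external masses. Outside a closed subset of phase space of measure zero, every sector with $|S|\ge9$ is regular.*

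The proof is in Sec. 3. We call the momenta *generic* when they lie outside this subset.

### 2.3 Recursion Relations

Let $s=(D-4)/2$ and $\partial_a=\partial/\partial\mu_a$. We start from three dimension shifts, which are forms of the identities of Ref. [15]:

$$I(D;\omega_aF)=-s\,I(D+2;\partial_aF), \tag{2.6}$$

$$I(D;F)=I\big(D+2;(\partial_1\partial_2+\partial_2\partial_3+\partial_3\partial_1)F\big), \tag{2.7}$$

$$I(D;\Delta F)=s\left(s-\tfrac12\right)I(D+2;F). \tag{2.8}$$

Eq. (2.6) supplies a factor that vanishes in four dimensions. However, it raises both $h$ and $\sigma_a$ by one, so it brings chain $a$ no closer to Eq. (2.4). We need a way of moving the extra power to another chain.

Fix a regular sector and a chain $a$. Let $g$ run over the $n_a\times n_a$ minors of the matrix with rows $2\bar k_i$, $i\in S_a$. Let $G$ run over the $|S|\times|S|$ minors of the matrix of gradients. There is no $g$ if $n_a>4$ and no $G$ if $|S|>8$. For an empty chain we set $g=1$.

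The polynomials $d_i$, $\omega_b$, $\omega_c$, $\omega_ag$ and $G$ have no common zero. Indeed, a common zero with $\omega_a\ne0$ would be a Landau point of type $a$, and one with $\omega_a=0$ would be of type 0. Hilbert's Nullstellensatz [17] therefore gives polynomials $\beta_i$ and $y$ such that

$$1=\sum_{i\in S}\beta_id_i+y_b\,\omega_b+y_c\,\omega_c+\sum_g y_g\,\omega_a\,g+\sum_G y_G\,G^3 . \tag{2.9}$$

Their coefficients solve a linear system and are rational in the kinematics. They do not depend on $D$, $N$ or the $\nu_i$.

We multiply $F$ by Eq. (2.9) and integrate by parts. As shown in Appendix A, the result is

$$I(D;F)=\sum_{i\in S}I(D;\beta_id_iF)+\frac{D-4}{2}\,I(D+2;F_a)+I(D+2;F_0). \tag{2.10}$$

The new integrands do not depend on $D$ and have two properties.

- In each term of $F_a$, at most one propagator power is raised. It is raised by one unit and does not lie on chain $a$.
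- In $F_0$ no power is raised, and $F_0=0$ when $|S|\ge9$.

The simplest example is a sector with eleven linearly independent propagators. The $d_i$ are affine functions of $\bar\ell_1,\bar\ell_2$ and the $\ell_a^2$, so the cut is a single point. If $\omega_b$ takes the value $\omega_b^*\neq0$ there, then $1-\omega_b/\omega_b^*=\sum_i\beta_id_i$ and $F_a=-\partial_bF/\omega_b^*$. This is the direct analogue of the one-loop pentagon relation.

The reduction in a regular sector proceeds as follows.

1. Apply Eq. (2.10) with $a=1$, and keep applying it to the terms in its first sum. Each application lowers $\sigma$. After finitely many steps, every term either has lost a propagator or has moved to $D+2$.
2. Treat the terms that remain in the sector in the same way with $a=2$, and then with $a=3$.
3. Repeat this cycle until all terms in the sector are IR safe.

After $j$ cycles, $h$ has grown by $3j$. Each $\sigma_a$ has grown by at most $2j$, and $\sigma$ by at most $3j$. Eq. (2.4) therefore holds for large $j$, and the procedure terminates.

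Terms that have lost a propagator are treated in the same way if their sector is regular, and are kept if it is singular. The whole reduction terminates by induction on $|S|$. Its only $\epsilon$ dependence comes from the factors $(D-4)/2$ in Eq. (2.10).

### 2.4 The basis set of integrals

Applying Eq. (2.5) to the IR safe integrals gives our main result.

**Theorem.** *(i) For any real external momenta, every two-loop amplitude has an exact decomposition*

$$\mathcal A=\sum_{S\ {\rm singular}}K^{IR}\,I(2h-2\epsilon;F)+\sum_{S\ {\rm regular}}K^{fin}\,\tilde I(2h-2\epsilon;F)+\mathcal A^{UV}. \tag{2.11}$$

*The sums are finite, and $K^{IR}$, $K^{fin}$ and $\tilde I$ are regular at $\epsilon=0$. The term $\mathcal A^{UV}$ consists of the one-loop integrals and rational terms of Eq. (2.5).*

*(ii) For generic momenta, the first sum contains only sectors with $|S|\le8$. In the second sum, $K^{fin}=\mathcal O(\epsilon)$ whenever $|S|\ge9$.*

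*(iii) For generic momenta, one can also write*

$$\mathcal A=\sum_{|S|\le8}K\,I(4-2\epsilon;F)+\mathcal A^{(1)}+\frac{\mathcal R_1}{\epsilon}+\mathcal R_0+\mathcal O(\epsilon). \tag{2.12}$$

*Each $S$ is a subsector of one of the original graphs, and each $K$ is regular at $\epsilon=0$. The term $\mathcal A^{(1)}$ is a sum of IR finite one-loop integrals with regular coefficients. The $\mathcal R_j$ are rational in the kinematics and in the coefficients of $\mathcal A$.*

*Proof.* Part (i) follows from Sec. 2.3 and Proposition 1.

The first claim of part (ii) is Proposition 2. For the second, note that an integral with $|S|\ge9$ is not IR safe at $h=2$. It must therefore undergo at least one shift. Sectors only shrink during the reduction, so a term that ends with $|S|\ge9$ made its first shift in a sector with $|S|\geq9$. There $F_0=0$, so that shift supplied the factor $(D-4)/2=-\epsilon$.

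For part (iii), apply the reduction only to sectors with $|S|\ge9$. A term that has been shifted $j$ times then carries the factor $\prod_{r=0}^{j-1}(r-\epsilon)$. If it has at most eight propagators, Eq. (2.8) returns it to the original dimension:

$$\prod_{r=0}^{j-1}(r-\epsilon)\;I(4+2j-2\epsilon;F)=\frac{I(4-2\epsilon;\Delta^jF)}{\prod_{r=0}^{j-1}\left(r-\frac12-\epsilon\right)} . \tag{2.13}$$

The denominator does not vanish at $\epsilon=0$. Every other term is IR safe and has a coefficient of order $\epsilon$. Eq. (2.5) turns these into the last four terms of Eq. (2.12). $\square$

Eq. (2.11) is the two-loop counterpart of the decomposition of Ref. [3]. The singular sectors take the place of the divergent triangles, and the $\tilde I$ take the place of the six-dimensional boxes. Part (ii) replaces the vanishing of the pentagon coefficient.

Eq. (2.12) is the eight-propagator bound proposed in Ref. [13], with the one-loop and rational terms of UV origin made explicit. By Sec. 3.2, partial fractions reduce these one-loop integrals to at most five propagators. Multiplying and dividing by massive tadpoles then turns all of these terms into factorised two-loop integrals with at most six.

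## 3. Determining the Singular Sectors

We now prove Proposition 2. Counting equations and unknowns is not enough, because on-shell conditions can be dependent when the masses vanish.

The points of phase space at which a given sector is singular form a semi-algebraic set, by the Tarski–Seidenberg theorem [18]. If such a set has empty interior, its closure has lower dimension. There are finitely many sectors. It therefore suffices to show that each kind of Landau point can be removed by an arbitrarily small change of the momenta.

Two lines of a chain with equal momenta and different masses give an empty cut. We may thus assume that the lines of each chain have different momenta. A non-empty *cluster* of external legs then enters between any two consecutive lines, and a sector with $|S|\ge9$ has at least six such clusters. We use the same symbol for a cluster and for its total momentum.

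We use two standard properties of phase space, valid on an open dense subset.

- **(A)** Two, three or four disjoint clusters have non-zero Gram determinant, unless together they contain all the legs.
- **(B)** If two disjoint clusters $u,v$ leave out at least two legs, then $(u+v)^2$ can be varied at fixed $u^2$ and $v^2$. If three disjoint clusters $u,v,w$ leave out at least two legs, then $(u+v)^2$ and $(v+w)^2$ can be varied independently at fixed $u^2,v^2,w^2$ and $(u+v+w)^2$.

In particular, we may assume that such invariants avoid zero and all thresholds. Dimensions below are complex, and negative dimension means the empty set.

### 3.1 Moving One Line

Let $i,j,l$ be three lines of a chain, in that order. Let $u$ be the cluster between $i$ and $j$, let $v$ be the cluster between $j$ and $l$, and set $P=u+v$. Suppose that at least two legs lie outside $u$ and $v$.

By a *rotation* we mean a Lorentz transformation $\Lambda$ with $\Lambda P=P$, applied to the legs in $u$ and $v$. It preserves the mass shells and momentum conservation. It changes only the lines lying between $i$ and $l$.

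**Lemma.** *Let $W$ be a non-empty algebraic set of loop variables on which $d_i=d_l=0$, and which the rotation does not affect. After an arbitrarily small change of this kind, imposing $d_j=0$ lowers the dimension of $W$.*

*Proof.* Choose a point on each irreducible component of $W$. At such a point

$$d_j=2\bar k_i\cdot\Lambda u+u^2+m_i^2-m_j^2 . \tag{3.1}$$

The rotations act irreducibly on the complexified space orthogonal to $P$, and $u$ is not parallel to $P$ by (A). Hence Eq. (3.1) is a non-constant analytic function of $\Lambda$ unless $\bar k_i$ is parallel to $P$. In that case $d_i=d_l=0$ fixes $\bar k_i$, and

$$2P^2d_j=(m_l^2-m_i^2-P^2)(P^2+u^2-v^2)+2P^2(u^2+m_i^2-m_j^2). \tag{3.2}$$

This is a polynomial in $P^2$ with leading term $-(P^2)^2$. By (B) we may assume from the start that it is non-zero. Thus, for almost every small $\Lambda$, the propagator $d_j$ is non-zero at all the chosen points. It then vanishes identically on no component of $W$. $\square$

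We call the first and last lines of a chain its *end lines*, and the others its *middle lines*. Impose the end lines first and then the middle lines in order, always taking $l$ to be the last line. No rotation then disturbs an earlier condition, so each middle line lowers the dimension by at least one. For chains of at most five lines the lemma applies, since they enclose at most four of the six or more clusters.

From now on $k_a$ denotes the four-dimensional part of the momentum of the first line of chain $a$. The last line has $k_a+P_a$, where $P_a$ is the sum of the clusters on the chain. If $p$ is the external momentum entering at $X$, then $k_1+k_2+k_3=p$.

### 3.2 A Single Chain

Suppose that $3\le n_a\le5$. In four dimensions the end lines define a surface

$$\Sigma_a=\{k\in\mathbb C^4:\ k^2=m^2,\ (k+P_a)^2=m'^2\}. \tag{3.3}$$

Since $P_a^2$ avoids zero and $(m\pm m')^2$, this is a smooth irreducible quadric. It spans a hyperplane with normal $P_a$. We obtain three facts.

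**I. Five lines of a chain cannot be on shell when $\mu_a=0$.** Take five consecutive lines. The outer two give a surface, and the three between them remove it.

**II. Six lines of a chain cannot be on shell for any $\mu_a$.** Regard the lines as a hexagon, with all remaining legs forming the sixth cluster. Lines 1 and 4 leave a three-dimensional set of $(\bar\ell_a,\mu_a)$. The lemma applies along both arcs of the hexagon, so lines 2, 3, 5 and 6 remove this set.

**III. Four on-shell lines with $\mu_a=0$ have independent momenta.** The on-shell conditions fix the matrix $Y_{ij}=\bar k_i\cdot\bar k_j$ in terms of external invariants and masses. By (B), $Y_{13}$ and $Y_{24}$ can be varied at fixed values of the other entries. Since $\det Y$ contains the term $Y_{13}^2Y_{24}^2$, it is generically non-zero.

### 3.3 Landau Points of Type 0

We show that nine lines cannot be on shell when all $\mu_a$ vanish. By fact I, the only cases are

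$$(n_1,n_2,n_3)=(4,4,1),\quad(4,3,2),\quad(3,3,3).$$

Let $W\subset\Sigma_1\times\Sigma_2$ be the set on which all the end lines are on shell, and put $r=k_2-p$. At fixed $k_2$, the first line of chain 3 fixes $k_1\cdot r$. If $n_3\ge2$, its last line also fixes $k_1\cdot P_3$.

**The case $n_3=1$.** The allowed $k_1$ form at most a curve, unless $r$ is parallel to $P_1$. The exception occurs on at most a line of values of $k_2$. Hence $\dim W\le3$, and the four middle lines remove $W$.

**The cases $n_3\ge2$.** The vectors $P_1$ and $P_3$ are independent by (A), so the allowed $k_1$ again form at most a curve. If the Gram determinant of $P_1,P_3,r$ is non-zero, the three linear conditions define a non-null line. This line meets the mass shell of $k_1$ in at most two points.

The Gram determinant vanishes only when the part of $r$ orthogonal to $P_1$ and $P_3$ is null. That condition defines two hyperplanes with null normals. Neither contains $\Sigma_2$, because $P_2^2\ne0$. The exceptional $k_2$ therefore form at most a curve. Hence $\dim W\le2$, and the three middle lines remove $W$.

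### 3.4 Landau Points of Type $a$

Take $a=1$, so that $\mu_1=0$ and $\mu_2=\mu_3\equiv\mu$. By facts I and III, a dependence among the momenta of chain 1 requires $1\le n_1\le3$.

Keep all lines of chain 1, together with $9-n_1$ lines of the other two chains. Label those chains so that $n_2\ge n_3$. Fact II gives $n_2\le5$, and therefore $n_2\ge3$ and $n_3\geq1$.

Let $W$ be the set on which chain 1 satisfies its Landau conditions and the end lines of chains 2 and 3 are on shell. Put $r=k_1-p$. The first line of chain 2 fixes $\mu$. At fixed $k_1$ the other end lines give linear equations for $k_2$, with gradients $P_2$, $r$ and, if $n_3\ge2$, $P_3$. In each case we show that $\dim W$ is less than the number of middle lines on chains 2 and 3.

**The case $n_1=1$.** Here $k_1=0$ and there are four middle lines. The equation with gradient $P_2$ already gives $\dim W\le3$.

**The case $n_1=2$.** Here $n_3\ge2$ and there are three middle lines. Dependence means $k_1=xu$, where $u$ is the cluster on chain 1. Since $P_2$ and $P_3$ are independent, each value of $x$ leaves at most a plane of values of $k_2$.

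If $u^2\neq0$, the on-shell conditions allow only finitely many $x$, so $\dim W\le2$.

If $u^2=0$, the equations with gradients $P_2$ and $P_3$ define a three-dimensional affine space of $(x,k_2)$. We must show that the third equation does not hold identically on it. This is clear if $u$ lies outside the span of $P_2$ and $P_3$, because then so does $r$ for some $x$.

Otherwise (A) shows that $u,P_2,P_3$ contain all the legs, so that $p=0$ and $P_3=-u-P_2$. Let $m_a$ and $m_a'$ be the masses of the end lines of chain $a$. Comparing chains 2 and 3 gives

$$2x\,u\cdot k_2=m_3^2-m_2^2,\qquad 2(1+x)\,u\cdot(k_2+P_2)=m_3'^2-m_2'^2 .$$

Eliminating $u\cdot k_2$, we find

$$2x(1+x)\,u\cdot P_2=x\,(m_3'^2-m_2'^2)-(1+x)(m_3^2-m_2^2). \tag{3.4}$$

By (A), $u\cdot P_2\ne0$, so only finitely many $x$ occur. Again $\dim W\le2$.

**The case $n_1=3$.** Let $u,v$ be the clusters on chain 1. Dependence places $k_1$ in their span, where the on-shell conditions fix it uniquely.

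Let $\Pi$ be the span of $P_2$ and $P_3$, with $P_3=0$ if $n_3=1$. Suppose first that $r\notin\Pi$. For $n_3\ge2$ we then have $\dim W\le1$, with two middle lines. For $n_3=1$ we have $\dim W\le2$, with three middle lines. It remains to arrange that $r\notin\Pi$.

If legs enter at both $X$ and $X'$, rotate these two clusters together, keeping their sum fixed. This leaves $k_1$ and $\Pi$ unchanged, while $p$ moves on a surface that is not contained in a plane. A small rotation therefore gives $r\notin\Pi$.

Otherwise, after reversing all three chains if necessary, we have $p=0$ and $r=k_1$. By (A), the only possible linear relation among $u,v,P_2,P_3$ is the vanishing of their sum. Thus $k_1\in\Pi$ would force $k_1=x(u+v)$ for some $x$. The end lines of chain 1 would then require $(u+v)^2=(m_1\pm m_1')^2$, which (B) excludes.

This exhausts the cases and proves Proposition 2. $\square$

## 4. Outlook and Conclusions

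We have given a terminating reduction of two-loop amplitudes whose coefficients have no poles at $D=4$. For generic momenta it shows that, apart from one-loop integrals and rational terms, only integrals with at most eight propagators are needed through $\mathcal O(\epsilon^0)$. The bound covers planar and non-planar graphs, self-energy insertions, power-like IR divergences and numerators beyond renormalisable power counting. It therefore applies to massive Standard Model processes, to effective theories and to gravity.

The formalism does not evaluate the remaining integrals. Unlike the one-loop treatment of Ref. [3], it gives the coefficients $K^{IR}$ by an algorithm and not in closed form. We have not implemented this algorithm. It raises the rank of the numerators, so in practice it would be followed by a conventional reduction within the smaller sectors.

The extension to three loops is open. There, two collinear lines leave one free parameter, and the remaining two-loop subgraph has eleven variables. Counting therefore allows Landau points on cuts with thirteen propagators, and our argument gives no reason to expect a bound of twelve.

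## Appendix A. Derivation of the Recursion Relations

In the Schwinger representation, the $\mu_a$ enter through polynomials multiplying $E=\exp(-\sum_aA_a\mu_a)$. Let $\langle\cdot\rangle_s$ denote the normalised integral over the $2s$ extra dimensions of both loops. Then

$$\langle E\rangle_s=U^{-s},\qquad U=A_1A_2+A_2A_3+A_3A_1 . \tag{A.1}$$

Differentiating with respect to the $A_a$ gives

$$\langle\omega_aE\rangle_s=sA_aU^{-s-1}=-s\langle\partial_aE\rangle_{s+1}.$$

We also have $U^{-s}=U\cdot U^{-s-1}$. Further derivatives with respect to the $A_a$ insert arbitrary polynomials in the $\mu_a$, which proves Eqs. (2.6) and (2.7).

For Eq. (2.8), use $\Delta=\frac12\sum_a\mu_a\omega_a$ to obtain

$$\langle\Delta E\rangle_s=-\frac s2\Big\langle\sum_a\partial_a(\mu_aE)\Big\rangle_{s+1}=-\frac s2\,\big[3-2(s+1)\big]\,U^{-s-1}=s\left(s-\tfrac12\right)\langle E\rangle_{s+1}. \tag{A.2}$$

These identities hold for $\eta>0$, as does the vanishing of total derivatives in $\bar\ell_1$ and $\bar\ell_2$. By Appendix B they survive the limit $\eta\to0$ at large ${\rm Re}\,D$, where terms proportional to $\eta$ drop out. They then hold for all $D$ by continuation.

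We now treat the terms of Eq. (2.9) in turn.

**I. The terms with $\omega_b$ and $\omega_c$.** Eq. (2.6) applies directly. The derivatives $\partial_b$ and $\partial_c$ do not act on the propagators of chain $a$.

**II. The terms with $\omega_ag$.** Cramer's rule gives a polynomial four-vector $w$ with $2w\cdot\bar k_i=g$ for all $i\in S_a$. For any integrand $H$, define

$$T_gH=\partial_a(gH)+\frac{\partial}{\partial\bar\ell_a}\cdot(wH), \tag{A.3}$$

where the last derivative is taken at fixed $\bar\ell_b$. That term integrates to zero, so

$$I(D;\omega_agH)=-s\,I(D+2;T_gH).$$

The derivative part of $T_g$ annihilates the propagators of chain $a$, since it gives $-g+2w\cdot\bar k_i=0$. It can raise a power only on chain $c$. Together with case I, this gives

$$F_a=-\partial_b(y_bF)-\partial_c(y_cF)-\sum_gT_g(y_gF). \tag{A.4}$$

**III. The terms with $G^3$.** Let $\nabla$ be the gradient in all eight components of $\bar\ell_1,\bar\ell_2$. For each chain $e$, Cramer's rule gives a polynomial vector $W_e$ such that $W_e\cdot\nabla d_i$ equals $G$ for $i\in S_e$ and vanishes for the other lines of $S$. The operator $V_e=G\partial_e+W_e\cdot\nabla$ then annihilates every propagator. Hence

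$$T_eH=\partial_e(GH)+\nabla\cdot(W_eH)=V_eH+(\nabla\cdot W_e)H$$

raises no power. Here we used that $G$ does not depend on the $\mu_a$. Up to total derivatives,

$$\partial_e\partial_f(G^3H)\simeq\partial_eT_f(G^2H)\simeq T_e\big[G\,T_fH+2(V_fG)H\big]. \tag{A.5}$$

Set $H=y_GF$, sum over $e<f$ and over $G$, and apply Eq. (2.7). The right-hand side of Eq. (A.5) then gives $F_0$, which completes the derivation of Eq. (2.10).

## Appendix B. Convergence of the IR Safe Integrals

We first show that the limit $\eta\to0$ exists, locally uniformly in non-integer $D$, whenever

$${\rm Re}\,D>\max(2\sigma_1,2\sigma_2,2\sigma_3,\sigma). \tag{B.1}$$

Write the Schwinger parameters of chain $a$ as $A_ax_i$, with $\sum_{i\in S_a}x_i=1$. Define

$$Q_a=\sum_{i\in S_a}x_iq_i,\qquad f_a=\sum_{i\in S_a}x_i(q_i^2-m_i^2)-Q_a^2,\qquad Q=Q_1+Q_2+Q_3 .$$

Up to a constant, the Gaussian integration gives

$$U^{-D/2}\exp\Big[i\sum_aA_a(f_a+i\eta)+i\,\frac{A_1A_2A_3}{U}\,Q^2\Big] \tag{B.2}$$

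times a polynomial in $D$, the $x_i$, the $A_bA_c/U$ and the $A_a/U$.

By symmetry it suffices to consider $A_1\ge A_2\ge A_3$. Put $t=A_2/A_1$ and $z=A_3/A_2$, so that $U=A_1A_2(1+z+tz)$. An empty chain corresponds to $z=0$. On $0\le t,z\le1$, both $A_bA_c/U$ and $A_2A_a/U$ are smooth functions of $t$ and $z$.

The integral is therefore a finite sum of terms

$$\int dz\,dx\int_{A_1\ge A_2}\frac{dA_1}{A_1}\frac{dA_2}{A_2}\;A_1^{\sigma_1-D/2}\,A_2^{\sigma_2+\sigma_3-D/2-\rho}\;e^{iA_1(f_1+i\eta)}\,e^{iA_2\psi}\,\varphi . \tag{B.3}$$

Here $\rho\ge0$ is an integer. The functions $\varphi$ and $\psi$ are smooth in $(t,z,x,\eta)$ on a compact domain, and $\varphi$ is entire in $D$. Both exponentials have modulus at most one. There are three regions.

- **$A_2\ge1$.** The integral converges absolutely and uniformly in $\eta$, because ${\rm Re}\,D>2\sigma_1$ and ${\rm Re}\,D>\sigma$.
- **$A_2\le1\le A_1$.** The continuation in $D$ is obtained by Taylor expanding $e^{iA_2\psi}\varphi$ in $A_2$ to a finite order. Its $A_2$ derivatives are bounded uniformly in $A_1\geq1$ and $\eta\le1$. The $A_1$ integral converges absolutely, because ${\rm Re}\,D>2\sigma_1$.
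- **$A_1\le1$.** In the variables $A_1$ and $t$, the integrand is a product of powers times a smooth function on a compact domain. Taylor expansion in both variables gives the continuation.

The expansions produce poles only at integer $D$, and dominated convergence gives the limit $\eta\to0$. The same argument applies to a one-loop integral over chain $a$ when ${\rm Re}\,D>2\sigma_a$.

We next use the standard theorem of dimensional renormalisation [19]. For $\eta>0$ and polynomial Feynman rules, minimal subtraction of the one-loop subgraphs and of the overall divergence leaves a function that is analytic at $\epsilon=0$. The counterterms are poles whose coefficients are polynomial in the masses and in the external momenta of the subgraph.

Each monomial of $N$ is a product of factors belonging to the three chains, so the theorem applies. Contracting the loop formed by chains $b$ and $c$ leaves chain $a$, with its powers unchanged. This gives Eq. (2.5) for $\eta>0$, with counterterms polynomial in $\eta$.

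For an IR safe integral, Eq. (B.1) holds throughout the disc $|\epsilon|\le\frac14$. The only integer value of $D$ in this disc is at $\epsilon=0$. The original integral and all the counterterm integrals therefore converge uniformly on the circle $|\epsilon|=\frac14$ as $\eta\to0$. For each $\eta>0$, their difference $\tilde I$ is analytic in the disc. By the maximum principle it converges uniformly in the whole disc, so its limit is analytic at $\epsilon=0$. This proves Proposition 1. $\square$
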